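\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ra}{\rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{The Lefschetz standard conjecture in degree $2$\\ and singular hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

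\begin{document}
\maketitle

\paragraph{Abstract.}
We prove the Lefschetz standard conjecture in degree $2$ for resolutions of the projective deformations of two families of singular hyperk\"ahler varieties. The first consists of the terminalizations of symplectic quotients of abelian varieties and of products of K3 surfaces, assumed to be orbifolds when $b_2=4$. The second consists of the terminal singular moduli spaces of sheaves on K3 and abelian surfaces. The proof replaces hyperholomorphic bundles by formal deformations of bundles defined on an open set.

\section{Introduction}

Let $V$ be a smooth complex projective variety of dimension $d$. The Lefschetz standard conjecture in degree $k\le d$ asserts that the inverse of the hard Lefschetz isomorphism $H^k(V,\Q)\ra H^{2d-k}(V,\Q)$ comes from an algebraic cycle on $V\times V$. We write $B_2(V)$ for the case $k=2$, which is the first open one.

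In \cite{Ch}, Charles translates $B_2(V)$ into a first-order condition on families of cycles. He deduces that it holds for a hyperk\"ahler manifold carrying a stable hyperholomorphic bundle with nontrivial deformations. Hyperholomorphic sheaves have since given the conjecture in all degrees for manifolds of $K3^{[n]}$ type \cite{CM}, of generalized Kummer type \cite{Fo,DWZ,WW}, and of OG10 type \cite{HS}. Other results assume that there is a Lagrangian fibration or covering, see \cite{Vo,ACLS}.

The statement $B_2(V)$ is birationally invariant, and the symplectic varieties which occur in birational geometry are singular in general. A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $X$ with rational singularities such that $H^1(X,\cO_X)=0$ and $H^0(X_{reg},\Omega^2)$ is spanned by a symplectic form. We consider the two following sources of examples.
\begin{itemize}
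\item[(A)] Let $Y$ be an abelian variety or a product of projective K3 surfaces. Let $G$ be a finite group of automorphisms of $Y$ preserving a symplectic form, such that $Y/G$ is primitive symplectic. Let $X_0$ be a $\Q$-factorial terminalization of $Y/G$.
\item[(B)] Let $S$ be a projective K3 or abelian surface. Let $v=mw$ be a positive Mukai vector, with $w$ primitive, $w^2=2k>0$, $m\ge2$ and $(m,k)\neq(2,1)$. Let $X_0$ be the moduli space of semistable sheaves of class $v$ for a $v$-generic polarization or, if $S$ is abelian, a fiber of its Albanese map.
\end{itemize}

\begin{thm}\label{main}
Let $X_0$ be as in (A) or (B). If $b_2(X_0)=4$, assume that $X_0$ has quotient singularities. Let $X$ be any projective primitive symplectic variety which is equivalent to $X_0$ under locally trivial deformations. Then the Lefschetz standard conjecture holds in degree $2$ for every smooth projective variety birational to $X$.
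\end{thm}

Case (A) contains the $K3^{[n]}$ and generalized Kummer types, which are the subject of the conditional Theorem 4 of \cite{Ch}. It also contains the Nikulin orbifolds, the examples of \cite{BGMM}, and the thirty-three deformation classes of \cite{Me2}, where $b_2$ can be as small as $4$. The varieties in (B) have no symplectic resolution \cite{KLS}.

The difficulty lies with the general deformation. The exceptional divisors of (A) do not deform with it, and neither does the surface of (B). A very general projective deformation has Picard number one, hence no Lagrangian fibration.

\begin{cor}\label{four}
In Theorem \ref{main}, assume that $X$ is a fourfold with quotient singularities and $b_3(X)=0$. Then the Lefschetz standard conjecture holds for the orbifold $X$ in all degrees.
\end{cor}

The theorem follows from a criterion, Theorem \ref{crit}, which plays the role of Charles' theorem on hyperholomorphic bundles. It involves no stability condition and no connection, and the bundles need only be defined on an open set. In case (A), this allows us to ignore all points of $Y/G$ except those with transversal rational double points, where the McKay correspondence is classical.

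The constructions have smooth predecessors. For Hilbert schemes and generalized Kummer varieties, the bundles of section 4 are variants of those of Markman \cite{Ma2} and of Donovan, Wang and Zhang \cite{DWZ}. Deforming the parameter space together with the variety is an idea of Mukai, developed by Toda \cite{To}. Section 5 uses an analogue of the sheaf of \cite{Ma1,CM}. The link between deformations of moduli spaces and noncommutative deformations of the surface appears in \cite{MM}.

Section 2 collects preliminary facts, and section 3 proves the criterion. Cases (A) and (B) are treated in sections 4 and 5. Cycles have rational coefficients, and we write $R=\C[[t]]$ and $K=\C((t))$.

\section{Preliminary remarks}

We use the following form of \cite[Theorem 1]{Ch}. If $h^2(V,\cO_V)=1$, then $B_2(V)$ holds if and only if there are a smooth variety $T$ and a codimension $2$ cycle on $V\times T$ whose class has a nonzero component in $H^2(V,\cO_V)\otimes H^0(T,\Omega^2_T)$.

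This condition is preserved by pull-back and push-forward under birational morphisms of smooth projective varieties. For a projective primitive symplectic variety $X$, we may therefore write $B_2(X)$ for the statement on any resolution.

The statement $B_2$ can be read in algebraic de Rham cohomology, and it is insensitive to extensions of algebraically closed fields. By the usual argument with Chow varieties, the locus where it holds in a smooth projective family is a countable union of closed subvarieties. If it holds for the geometric generic fiber, it holds for all fibers.

Let $\partial$ be a derivation of the structure sheaf of a scheme or formal scheme, and let $\cF$ be a coherent sheaf. The rule $a(x,y)=(ax,ay+\partial(a)x)$ makes $\cF\oplus\cF$ into an extension of $\cF$ by itself. Its class $\kappa_\partial\in\Ext^1(\cF,\cF)$ is the Kodaira--Spencer class, and it commutes with all morphisms of sheaves. Given two derivations $\partial_1,\partial_2$ and a perfect $\cF$, we put
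$$\phi(\cF)=\mathrm{tr}(\kappa_{\partial_1}\kappa_{\partial_2})\in H^2(\cO).$$
Up to sign, this is the contraction of $ch_2(\cF)$ with $\partial_1\wedge\partial_2$, compare \cite[section 3]{Ch}.

\begin{lem}\label{field}
Let $V$ be a smooth projective variety over $K$ with $h^2(V,\cO_V)=1$. Let $K'$ be a field extension of $K$ with two $K$-derivations. If a coherent sheaf $\cF$ on $V_{K'}$ satisfies $\phi(\cF)\ne0$, then $B_2(V_{\overline K})$ holds.
\end{lem}

\begin{proof}
The sheaf comes from $V\times T$, for a smooth affine $K$-variety $T$ with function field contained in $K'$. The component of its second Chern character in $H^2(V,\cO_V)\otimes H^0(T,\Omega^2_{T/K})$ is nonzero, since it contracts to $\pm\phi(\cF)$. Identify $\overline K$ with $\C$ and apply the theorem quoted above.
\end{proof}

We now recall the moduli theory of \cite{BL}. For $X$ primitive symplectic, the lattice $\Lambda=H^2(X,\Z)/\mathrm{torsion}$ carries the Beauville--Bogomolov form $q$, of signature $(3,b_2-3)$. Let $\mathfrak M$ be a connected component of the moduli space of marked locally trivial deformations of $X$.
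\begin{itemize}
\item[(M1)] The period map of $\mathfrak M$ is a local isomorphism. A member is projective if and only if it has a rational $(1,1)$-class of positive square.
\item[(M2)] If $b_2\ge5$, two members of $\mathfrak M$ with the same period are bimeromorphic. By \cite{Me1}, this also holds for any $b_2$ if $X$ has terminal quotient singularities.
\item[(M3)] If $b_2\geq6$, the subgroup of $O(\Lambda)$ preserving $\mathfrak M$ has finite index.
\end{itemize}
If $b_2(X_0)=3$ in case (A), there is no exceptional divisor and $X_0=Y/G$. Thus (M2) applies to all the varieties in Theorem \ref{main}.

For $h\in\Lambda$ with $q(h)>0$, the space of periods $\sigma$ orthogonal to $h$ has two connected components. They are distinguished by the orientation of the positive three-space $\langle h,\mathrm{Re}\,\sigma,\mathrm{Im}\,\sigma\rangle$.

\section{A formal criterion}

Let $p:X_1\ra\Xb$ be a birational morphism of projective primitive symplectic varieties, possibly the identity. Let $T$ be a smooth connected affine variety. Let $O\subset\Xb\times T$ be an open set whose complement has codimension at least $3$, and let $\widetilde O$ be its preimage in $X_1\times T$. We still write $p$ for the induced maps.

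A vector bundle $\cB$ on $\widetilde O$ is a \emph{persistent family} on $X_1$ if it satisfies the following conditions.
\begin{itemize}
\item[(i)] $R^ip_*\cB=0$ for $i>0$, and $p_*\cB$ is maximal Cohen--Macaulay.
\item[(ii)] $\phi(\cB)\neq0$ for some vector fields $\partial_1,\partial_2$ on $T$.
\item[(iii)] For every locally trivial formal deformation $\mathfrak X$ of $X_1$ over $R$, the bundle $\cB$ lifts to the open formal subscheme of $\mathfrak X\times T$ supported on $\widetilde O$.
\end{itemize}

In the next statement, the class $h$ is not assumed to be ample on $X_1$.

\begin{prop}\label{disc}
Assume that $X_1$ carries a persistent family. Let $\mathcal X\ra\Delta$ be a locally trivial deformation of $X_1$ over a disc. Assume that the rational $(1,1)$-classes of a very general fiber are the multiples of a fixed class $h$ with $q(h)>0$. Then $B_2(\mathcal X_t)$ holds for all but countably many small $t$.
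\end{prop}

\begin{proof}
We shrink $\Delta$ whenever needed. We will extend the lift of $\cB$ to a projective model of the family, algebraize it, and check that $\phi$ remains nonzero.

\emph{Step 1: two models of the family.} By (M1), a very general fiber is projective of Picard number one. Hence some line bundle on $\mathcal X$, with class a multiple of $h$, is very ample on uncountably many fibers. Its direct image maps $\mathcal X$ bimeromorphically to a space which is projective over $\Delta$. By Hironaka's theorems, there is a proper bimeromorphic morphism $\mu:\mathcal W\ra\mathcal X$, where $\mathcal W$ is a manifold, projective over $\Delta$. As $\mathcal X$ has rational singularities, $R\mu_*\cO_{\mathcal W}=\cO_{\mathcal X}$. By flatness over $\Delta$, this remains true modulo every power of $t$.

Since $Rp_*\cO_{X_1}=\cO_{\Xb}$, the morphism $p$ extends to $p:\mathcal X\ra\overline{\mathcal X}$, where $\overline{\mathcal X}$ is a flat deformation of $\Xb$, see \cite[Proposition 11.4]{KM}. We claim that $p$ is an isomorphism over the punctured disc.

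A curve in a very general fiber is $q$-dual to a nonzero multiple of $h$. If it were contracted, $h$ would be orthogonal to $p^*H^2(\Xb,\R)$. This is impossible, because the latter contains a positive three-space. So $p$ is finite, hence an isomorphism, near a very general fiber. The claim follows by properness. In particular, $\Omega^1_{\mathcal X/\overline{\mathcal X}}$ is killed by a power of $t$.

By GAGA, the $t$-adic completions of these spaces are proper formal schemes over $R$, with morphisms
$$\mathfrak W\xrightarrow{\mu}\mathfrak X\xrightarrow{p}\overline{\mathfrak X}.$$
The first is the completion of a regular projective $R$-scheme $W$. Let $\mathfrak O_W\ra\widetilde{\mathfrak O}\ra\mathfrak O$ be the open parts, lying over $O$, of their products with $T$.

\emph{Step 2: extending the bundle.} Let $\widehat\cB$ be a lift of $\cB$ to $\widetilde{\mathfrak O}$. By (i), $p_*\widehat\cB$ is coherent, has no $t$-torsion, and reduces to $p_*\cB$ modulo $t$.

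Let $j$ be the inclusion of $O$ in $\Xb\times T$. The sheaf $p_*\cB$ is maximal Cohen--Macaulay and the complement has codimension at least $3$. Hence $j_*p_*\cB$ and $R^1j_*p_*\cB$ are coherent, by \cite[VIII, 2.3]{SGA}. These two finiteness properties imply that $j_*p_*\widehat\cB$ is coherent on $\overline{\mathfrak X}\times T$, by \cite[IX, 2.2]{SGA}. Let $\cF$ be its pull-back to $\mathfrak W\times T$.

We compare $\cF$ with $\widehat\cB$. Let $\mathrm{Spf}\,C$ be an affine open subset of $\mathfrak O$. Since $R^2p_*\cO=0$, an ample line bundle on the special fiber of its preimage lifts to all orders. So this preimage and $\widehat\cB$ are the completions of a projective $C$-scheme $Z$ and of a bundle on $Z$. We have $H^0(Z,\cO_Z)=C$, and by Step 1 the morphism $Z[1/t]\ra\mathrm{Spec}\,C[1/t]$ is unramified. It is therefore an isomorphism.

It follows that the kernel and cokernel of $p^*p_*\widehat\cB\ra\widehat\cB$ are killed by a power of $t$. Thus this map has an inverse up to a power $t^N$. Pulling back, we get morphisms on $\mathfrak O_W$
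\begin{equation}\label{fg}
f:\cF\ra\mu^*\widehat\cB,\qquad g:\mu^*\widehat\cB\ra\cF,\qquad fg=t^N,\quad gf=t^N.
\end{equation}

\emph{Step 3: nonvanishing.} The formal scheme $\mathfrak W\times T$ is regular, so $\cF$ is perfect and $\phi(\cF)$ is defined. The Kodaira--Spencer classes commute with $f$ and $g$. By (\ref{fg}) and cyclicity of the trace,
$$t^N\phi(\cF)|_{\mathfrak O_W}=t^N\mu^*\phi(\widehat\cB).$$
By Step 1, $\mu^*:H^2(\widetilde{\mathfrak O},\cO)\ra H^2(\mathfrak O_W,\cO)$ is bijective. As $\Xb$ is Cohen--Macaulay, we also have
$$H^1(\widetilde O,\cO)=H^1(O,\cO)=H^1(\Xb\times T,\cO)=0,$$
so $H^2(\widetilde{\mathfrak O},\cO)$ has no $t$-torsion. The class $\phi(\widehat\cB)$ is nonzero by (ii). Consequently, no power of $t$ kills $\phi(\cF)$.

Put $A=\cO(T)[[t]]$. By Grothendieck's existence theorem, $\cF$ is the completion of a coherent sheaf on $W_A$, and
$$H^2(\mathfrak W\times T,\cO)=H^2(W,\cO_W)\otimes_RA.$$
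Hence $\phi(\cF)$ remains nonzero over the fraction field of $A$. Lemma \ref{field} gives $B_2(W_{\overline K})$.

Finally, the family $\mathcal W$ defines a map from $\Delta$ to a Hilbert scheme, and $\mathrm{Spec}\,K$ maps to the generic point of the Zariski closure of its image. So $B_2$ holds for every smooth fiber of $\mathcal W$. A very general one is a resolution of $\mathcal X_t$.
\end{proof}

\begin{thm}\label{crit}
Let $\mathfrak M$ be a component to which (M2) applies. Let $X\in\mathfrak M$ be projective, with an ample class $h$. Let $D$ be the component of the space of periods orthogonal to $h$ which contains the period of $X$. If some $X_1\in\mathfrak M$ with period in $D$ carries a persistent family, then $B_2(X)$ holds.
\end{thm}

\begin{proof}
Algebraize the universal locally trivial deformation of $(X,h)$. This gives a projective locally trivial family containing $X$, over a smooth connected variety $S$ of the same dimension as $D$. It has a simultaneous resolution, see \cite{BL}. Suppose that $B_2(X)$ fails. Then $B_2$ fails outside a countable union of proper subvarieties of $S$.

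After a finite \'etale base change, there is a period map $S\ra\Gamma\backslash D$, with $\Gamma$ a torsion-free arithmetic group. It is algebraic by Borel's theorem and dominant by (M1). So it is finite \'etale over a dense Zariski open set, whose preimage $D^\circ$ in $D$ is connected. Lifting paths, we see that every point of $D^\circ$ is the period of a fiber with a marking in $\mathfrak M$.

By (M2), there is therefore a countable union of proper analytic subsets of $D$ such that $B_2$ fails for every member of $\mathfrak M$ with period in its complement. Use (M1) to choose a disc through $X_1$ with periods in $D$, contained neither in this union nor in a Noether--Lefschetz locus. This contradicts Proposition \ref{disc}.
\end{proof}

\section{The case of finite quotients}

Let $Y$ and $G$ be as in (A), and write $\pi:Y\ra\Xb=Y/G$. If $Y$ is abelian, we divide by the subgroup of translations in $G$, and so assume that it is trivial.

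\subsection{A family of bundles on $Y$}

\begin{lem}\label{poinc}
There are a smooth projective variety $Y'$ with a faithful action of $G$, and a $\mu_\ell$-gerbe on $\Xb$ for some $\ell\geq1$, with the following property. \'Etale locally on $Y'$, there is a family $(P_y)_{y\in Y'}$ of vector bundles on $Y$, twisted by the pull-back of the gerbe, such that:
\begin{itemize}
\item[(a)] $g_*P_y\simeq P_{gy}$ for all $g\in G$;
\item[(b)] $\Ext^*(P_y,P_z)=0$ for $y\ne z$, and the Kodaira--Spencer map induces an isomorphism of algebras $\bigwedge^*\cT_{Y',y}\simeq\Ext^*(P_y,P_y)$;
\item[(c)] $H^0(Y',\bigwedge^2\cT_{Y'})^G$ is spanned by a nondegenerate bivector.
\end{itemize}
\end{lem}

\begin{proof}
If $Y$ is abelian, take $\ell=1$, $Y'=\mathrm{Pic}^0(Y)$ and the Poincar\'e bundle. Property (c) holds because $H^0(Y',\bigwedge^2\cT_{Y'})=H^2(Y,\cO_Y)$.

Now let $Y=\prod S_i$ be a product of K3 surfaces. The group $G$ permutes the factors and their symplectic forms. It does so transitively, since $h^{2,0}(\Xb)=1$. The stabilizer of $S_1$ acts on it symplectically, hence trivially on its transcendental lattice $L$.

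Choose an odd prime $\ell$, not dividing $|G|\,\mathrm{disc}(L)$, such that $L/\ell L$ has a nonzero isotropic vector. This is possible as $L$ has rank at least $2$. Lift the vector to $b_1\in L$, and let $b_i\in H^2(S_i,\Z)$ be its transforms under $G$. The sum of the $b_i$ defines a class in $H^2(Y,\mu_\ell)^G=H^2(\Xb,\mu_\ell)$. This is our gerbe.

The Brauer class of $b_i/\ell$ has order $\ell$. The vector $(\ell,b_i,b_i^2/2\ell)=\ell\exp(b_i/\ell)$ is a primitive isotropic twisted Mukai vector. Ranks of twisted sheaves are divisible by $\ell$, so every torsion-free sheaf with this vector is stable for every polarization. Such a sheaf is locally free, since otherwise its double dual would be stable with Mukai square at most $-2\ell<-2$.

By \cite[section 3]{Yo}, these bundles are parametrized by a K3 surface $S_i'$, and the Mukai map gives a natural Hodge isomorphism $H^2(S_i,\Q)\simeq H^2(S'_i,\Q)$. On the $\mu_\ell$-gerbe, they are characterized by their rational Chern character $(\ell,0,-\ell)$. Hence $G$ acts on $Y'=\prod S'_i$.

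Let $P_y$ be the external product of the bundles given by the coordinates of $y$. Then (a) holds, and (b) follows from Riemann--Roch and Serre duality on each factor. The equivariant Hodge isomorphism $H^2(Y,\Q)\simeq H^2(Y',\Q)$ gives (c). It also gives faithfulness, because $G$ acts faithfully on $H^2(Y,\Q)$.
\end{proof}

\subsection{Construction of a persistent family}

\begin{prop}\label{quot}
Let $p:X_1\ra\Xb$ be a projective crepant birational morphism, with $X_1$ terminal. Then $X_1$ carries a persistent family.
\end{prop}

\begin{proof}
Let $Y_U\subset Y$ be the open set of points whose stabilizer fixes a tangent subspace of codimension at most $2$, and put $U=Y_U/G$. Fixed subspaces are symplectic, so the complement of $U$ has codimension at least $4$. Locally, $U$ is the product of a smooth variety with a rational double point or a smooth surface. Its minimal resolution is $\Ut=p^{-1}(U)$.

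The McKay correspondence \cite{KV,BKR} associates to a $G$-equivariant bundle $V$ on $Y_U$ a tautological bundle $\cV$ of the same rank on $\Ut$. This functor is exact, and it induces an isomorphism
\begin{equation}\label{mckay}
Rp_*\End(\cV)\simeq(\pi_*\End(V))^G.
\end{equation}
The construction is \'etale local on $U$. It therefore applies in families, and to bundles twisted by a gerbe on $U$.

Apply it to $V_y=\bigoplus_{g\in G}g_*P_y$, where $y$ lies in the open set $Y'^\circ$ on which $G$ acts freely. Removing a subset of codimension at least $4$ from $Y$ does not change the cohomology of a bundle in degrees at most $2$. So (\ref{mckay}), (a) and (b) give
\begin{equation}\label{ext}
H^i(\Ut,\End(\cV_y))=\bigoplus_{g\in G}\Ext^i(P_y,P_{gy})=\bigwedge^i\cT_{Y',y}\qquad(i\le2).
\end{equation}
This is compatible with products and with Kodaira--Spencer maps. In the same way, $H^1(\Ut,\cO)=0$ and $H^2(\Ut,\cO)=\C$.

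The bundles $\cV_y$ and $\cV_{gy}$ are simple and isomorphic, so their endomorphism algebras are canonically isomorphic. These algebras thus form an Azumaya algebra $\cB$ on $\Ut\times M$, where $M=Y'^\circ/G$. Let $\mathfrak g$ be its traceless part, and let $\mathcal R^i$ be the $i$-th direct image of $\mathfrak g$ on $M$. The computation (\ref{ext}) holds in families, and gives
$$\mathcal R^0=0,\qquad \cT_M\simeq\mathcal R^1,\qquad \bigwedge^2\cT_M\simeq\cO_M\oplus\mathcal R^2.$$
By (c), the complement of $Y'^\circ$ has codimension at least $2$, and $h^0(M,\bigwedge^2\cT_M)=1$. Hence
\begin{equation}\label{van}
H^0(M,\mathcal R^2)=0.
\end{equation}

Let $\Ut_m$ be a compatible system of deformations of $\Ut$ over the rings $R/t^{m+1}$. We construct by induction deformations $M_m$ of $M$, and lifts $\cB_m$ of the algebra $\cB$ to the fiber products $\Ut_m\times M_m$.

An affine open subset $T_m$ of $M_m$, with reduction $T$, has a lift $T_{m+1}$, which is unique up to isomorphism. The obstruction to lifting $\cB_m$ to $\Ut_{m+1}\times T_{m+1}$ lies in
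$$H^2(\Ut\times T,\mathfrak g)=H^0(T,\mathcal R^2),$$
and does not depend on $T_{m+1}$. These obstructions glue to a global section of $\mathcal R^2$. They vanish by (\ref{van}).

The local lifts of $\cB_m$ form a torsor under $H^0(T,\mathcal R^1)$. The automorphisms of $T_{m+1}$ which are the identity on $T_m$ act on this torsor through the Kodaira--Spencer map, hence simply transitively. Since $\mathcal R^0=0$, any two local lifts of the pair $(T_m,\cB_m)$ are uniquely isomorphic. They glue, which completes the induction.

Now fix an affine open subset $T\subset M$ with trivial tangent bundle, and put $O=U\times T$. Deformations of $T$ are trivial, so we have proved (iii). Condition (i) follows from (\ref{mckay}), as $\pi$ is finite and $Y$ is smooth.

By (\ref{ext}), the composition $\bigwedge^2\cT_{M,y}\ra H^2(\Ut,\End(\cV_y))\ra H^2(\Ut,\cO)$ is surjective. Thus $\phi(\cV)$ is nonzero at $y$ for suitable vector fields. The Kodaira--Spencer classes are traceless because $H^1(\Ut,\cO)=0$. So $\phi(\cB)=2\,\mathrm{rk}(\cV)\,\phi(\cV)$ at $y$, which proves (ii).
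\end{proof}

\subsection{Reaching every polarization}

\begin{proof}[\textbf{Proof of Theorem \ref{main} in case (A)}]
Mark $X$ and $X_0$ so that they lie in the same component $\mathfrak M$, and take $h$ and $D$ as in Theorem \ref{crit}.

Choose a $G$-invariant Ricci-flat K\"ahler metric on $Y$. The invariant holomorphic two-form is unique up to a scalar, so a multiple of it defines with this metric a $G$-invariant hyperk\"ahler structure. The group $G$ acts on the twistor family $\mathcal Y\ra\mathbb P^1$, whose fibers are tori or products of K3 surfaces. The action can be linearized locally, so $\mathcal Y/G$ is a locally trivial family.

The terminalization extends to this family as follows. Since $\Xb$ is $\Q$-factorial, $p:X_0\ra\Xb$ is the blow-up of an ideal $p_*\cO(-\sum a_jE_j)$, where the $E_j$ are the exceptional divisors. Crepant divisors over a symplectic quotient singularity have centers of codimension $2$. Hence this ideal is defined by vanishing conditions along the exceptional divisors of the minimal resolution $\Ut$.

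These divisors deform over the simply connected base $\mathbb P^1$. The same conditions then define an ideal on $\mathcal Y/G$, which in a local trivialization is pulled back from a fiber. Its blow-up is a locally trivial family of terminal crepant models $X_s\ra\mathcal Y_s/G$ containing $X_0$. These morphisms are projective, so the $X_s$ are K\"ahler, and they belong to $\mathfrak M$.

The three K\"ahler forms span a positive three-space $\Pi\subset\Lambda_\R$. The periods of the $X_s$ are all the oriented planes in $\Pi$. Since $q(h)>0$, the intersection $\Pi\cap h^\perp$ is a plane, and one of its two orientations defines a point of $D$. The corresponding $X_s$ is projective by (M1). Then $\mathcal Y_s$ is Moishezon and K\"ahler, hence projective. Proposition \ref{quot} applies to $X_s$, and Theorem \ref{crit} gives $B_2(X)$.
\end{proof}

\section{The case of moduli spaces of sheaves}

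Let $M$ be a variety as in (B), and let $U\subset M$ be the locus of stable sheaves. We use the following results of \cite{KLS,PR1,PR2}. The variety $M$ is primitive symplectic and locally factorial. Its smooth locus is $U$, whose complement has codimension at least $4$. The Mukai map is a Hodge isometry $\theta:v^\perp\ra H^2(M,\Z)$. Small polarized deformations of the surface give locally trivial deformations of $M$, and the deformation class depends only on $(m,k)$ and on the kind of surface.

In particular, $b_2(M)$ is $23$ or $7$. By \cite{Na}, all deformations of $M$ are locally trivial and $h^1(U,\cT_U)=b_2(M)-2$.

We also need deformations of $\cO_S$ as an algebroid over the rings $R/t^{m+1}$, see \cite{To,Lo,Ye}. They are unobstructed. Indeed, $\HH^3(S)=0$ for a K3 surface, and for an abelian surface the formality theorem reduces the problem to the abelian Lie algebra of translation-invariant polyvector-valued forms. A lift to the next order can be modified by any $\xi\in\HH^2(S)$. This changes the obstruction to lifting a flat family of modules $\cE$ by the image of $\xi$ under the characteristic map $\HH^2(S)\ra\Ext^2(\cE,\cE)$.

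Let $\cE$ be the twisted universal sheaf on $S\times U$, and let $\cExt^i$ be its relative self-extension sheaves on $U$. Choose a general complete intersection surface in $M$, which lies in $U$. Let $\Sigma$ be a Brauer--Severi variety over it on which $\cE$ becomes untwisted. The map $H^2(M,\Q)\ra H^2(\Sigma,\Q)$ is injective by the Fujiki relation.

\begin{lem}\label{hoch}
The characteristic map $\HH^2(S)\ra H^0(U,\cExt^2)$ is surjective, and its kernel maps onto $H^1(U,\cExt^1)$.
\end{lem}

\begin{proof}
We have $\cExt^0\simeq\cExt^2\simeq\cO_U$. The bundle $\cExt^1$ is $\cT_U$, or an extension of $\cO_U^4$ by $\cT_U$ in the abelian case. Since $H^1(U,\cO_U)=0$, we get
$$h^0(U,\cExt^2)+h^1(U,\cExt^1)\le b_2(M)-1=\dim\HH^2(S).$$
By the Leray spectral sequence, it is enough to prove the following: if the image of $\xi$ in $\Ext^2(\cE,\cE)$ comes from a class $\eta\in H^2(U,\cO_U)$, then $\xi=0$.

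Let $\Phi:H^*(S,\C)\ra H^*(\Sigma,\C)$ be the cohomological transform with kernel $\cE$. It agrees with the transform on Hochschild homology \cite{MS}. As $\xi$ and $\eta$ act in the same way on the kernel, $\Phi$ intertwines their actions on Hochschild homology. For the symplectic form $\sigma$ of $S$, this gives
$$\Phi(\xi\cdot\sigma)=\pm\,\eta\cup\Phi(\sigma).$$
The right side lies in degrees at least $4$, because $\Phi(\sigma)\in\bigoplus_i H^{i+2,i}(\Sigma)$.

Put $x=(\xi\cdot\sigma)^\vee$. Vanishing in degree $0$ means that $x\in v^\perp$. Vanishing in degree $2$ then means that $\theta(x)$ is zero on $\Sigma$. Thus $x=0$. The module $\HH_*(S)$ is free over $\HH^*(S)$ with generator $\sigma$, so $\xi=0$.
\end{proof}

\begin{prop}\label{moduli}
The variety $M$ carries a persistent family.
\end{prop}

\begin{proof}
Take $p=\mathrm{id}$. Let $T\subset U$ be an affine open set with trivial tangent bundle, and let $O$ be the complement of the diagonal in $U\times T$. Distinct stable sheaves of class $v$ have no $\mathrm{Hom}$ and no $\Ext^2$. So the groups $\Ext^1(\cE_z,\cE_u)$, for $(u,z)\in O$, form a twisted bundle $\mathcal K$ of rank $v^2$. Put $\cB=\End(\mathcal K)$. Condition (i) is clear.

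Apply Grothendieck--Riemann--Roch over $\Sigma\times T$, \'etale locally near a point of $T$ outside the image of $\Sigma$. The component of $ch_2(\mathcal K)$ in $H^2(\Sigma,\cO)\otimes\Omega^2_T$ is a nonzero multiple of $\theta(\overline\sigma)\otimes\theta(\sigma)$, which is nonzero. Since $H^1(\Sigma,\cO)=0$, passing to $\cB$ multiplies this component by $2v^2$. This proves (ii).

For (iii), let $U_m$ be a compatible system of deformations of $U$. We construct algebroid deformations $S_m$ of $S$, together with flat lifts $\cE_m$ of $\cE$. These lifts are given \'etale locally on $U_m$, and are locally isomorphic on overlaps.

Given $S_m$ and $\cE_m$, choose any lift $S_{m+1}$. The obstruction to lifting $\cE_m$ locally on $U_{m+1}$ lies in $H^0(U,\cExt^2)$. If it vanishes, the local isomorphism classes of lifts form a torsor under $\cExt^1$, which gives a second obstruction in $H^1(U,\cExt^1)$. By Lemma \ref{hoch}, we can modify $S_{m+1}$ so that both vanish.

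The relative derived Hom complex over $S_m$ between two copies of $\cE_m$ reduces to $\mathcal K[-1]$ on $O$. It is therefore a vector bundle in degree $1$ there. The sheaves $\cE_u$ are simple, so the isomorphisms on overlaps are unique up to invertible functions. Hence the endomorphism algebras of these local bundles glue, and give compatible lifts of $\cB$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} in case (B)}]
Take $\mathfrak M$, $h$ and $D$ as in Theorem \ref{crit}. By Proposition \ref{moduli}, it suffices to find a moduli space in $\mathfrak M$ with period in $D$.

We may start from $v=m(1,0,-k)$ on a surface of Picard number one. Small polarized deformations of the surface give moduli spaces in $\mathfrak M$. Their periods fill an open set $\Omega$ in the period domain of a sublattice $\Lambda'\subset\Lambda$ of signature $(2,19)$ or $(2,3)$.

Fix $\sigma_0\in\Omega$. Choose a real isotropic vector $u$ which is orthogonal to $\sigma_0$ but not to $\Lambda'$. The function $q(u,\cdot)$ vanishes at $\sigma_0$, but not identically on $\Omega$. So for every $u'$ close to $u$, the hyperplane $u'^\perp$ meets $\Omega$ near $\sigma_0$.

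Rational isotropic vectors are dense in the real isotropic cone. Let $e$ be one with $q(e,h)\ne0$, and let $a\in e^\perp$ be rational. For sufficiently divisible $N$, the Eichler transvection
$$\gamma_N(x)=x-Nq(a,x)e+Nq(e,x)a-\tfrac12N^2q(a)q(e,x)e$$
preserves $\mathfrak M$, by (M3). The vectors $\gamma_N(h)/N^2$ tend to $-\frac12q(a)q(e,h)e$, and $q(a)$ can have either sign.

We can thus find such a transvection $\gamma$ for which the ray of $\gamma(h)$ is close to that of $u$, or to that of $-u$, as we wish. Then $\gamma(h)$ is orthogonal to some $\sigma\in\Omega$ near $\sigma_0$. The two signs give opposite orientations of $\langle\gamma(h),\mathrm{Re}\,\sigma,\mathrm{Im}\,\sigma\rangle$, and transvections preserve orientations. For one of the signs, $\gamma^{-1}(\sigma)$ therefore lies in $D$. Changing the marking by $\gamma^{-1}$ gives the required moduli space.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{four}}]
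Only degree $2$ needs an argument. Push the cycle given by Theorem \ref{main} forward from a resolution to $X\times X$. It induces a morphism of Hodge structures $H^6(X,\Q)\ra H^2(X,\Q)$ which is nonzero on $H^{4,2}$. The transcendental parts are irreducible, so it is an isomorphism between them. After adding products of divisors, it is bijective. By the Cayley--Hamilton theorem, the inverse of the Lefschetz map is algebraic.
\end{proof}

\begin{rk}
We do not prove the conjecture for all primitive symplectic varieties. Theorem \ref{crit} is not restricted to (A) and (B), but we have no construction of persistent families in general, for instance on relative Prym varieties. Apart from Corollary \ref{four}, we do not treat higher degrees either. In Step 2 of Proposition \ref{disc}, we have no control over the extended sheaf outside $O$, and this affects its higher Chern classes.
\end{rk}

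\begin{thebibliography}{99}\small
\bibitem{ACLS} G. Ancona, M. Cavicchi, R. Laterveer, G. Sacc\`a, \emph{Relative and absolute Lefschetz standard conjectures for some Lagrangian fibrations}, arXiv:2304.00978.
\bibitem{BL} B. Bakker, C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. reine angew. Math. 790 (2022).
\bibitem{BGMM} V. Bertini, A. Grossi, M. Mauri, E. Mazzon, \emph{Terminalizations of quotients of compact hyperk\"ahler manifolds by induced symplectic automorphisms}, preprint (2024).
\bibitem{BKR} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem{Ch} F. Charles, \emph{Remarks on the Lefschetz standard conjecture and hyperk\"ahler varieties}, arXiv:1002.5011.
\bibitem{CM} F. Charles, E. Markman, \emph{The standard conjectures for holomorphic symplectic varieties deformation equivalent to Hilbert schemes of K3 surfaces}, Compos. Math. 149 (2013).
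\bibitem{DWZ} W. Donovan, C. Wang, N. Zhang, \emph{D-equivalence conjecture for hyperk\"ahler varieties of generalized Kummer type}, arXiv:2611.04118.
\bibitem{Fo} J. Foster, \emph{The Lefschetz standard conjectures for $4d$-dimensional Kummer-type hyper-K\"ahler varieties}, arXiv:2512.04114.
\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux} (SGA 2).
\bibitem{HS} M. Hartlieb, S. Shah, \emph{Equivalences via twisted hyperholomorphic sheaves from transverse Lagrangian fibrations}, arXiv:2608.13403.
\bibitem{KLS} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).
\bibitem{KV} M. Kapranov, E. Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. 316 (2000).
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
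\bibitem{Lo} W. Lowen, \emph{Hochschild cohomology, the characteristic morphism and derived deformations}, Compos. Math. 144 (2008).
\bibitem{MS} E. Macr\`i, P. Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, Int. Math. Res. Not. (2009).
\bibitem{Ma1} E. Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. 29 (2020).
\bibitem{Ma2} E. Markman, \emph{Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$ type are algebraic}, Compos. Math. 160 (2024).
\bibitem{MM} E. Markman, S. Mehrotra, \emph{Integral transforms and deformations of K3 surfaces}, preprint (2015).
\bibitem{Me1} G. Menet, \emph{Global Torelli theorem for irreducible symplectic orbifolds}, J. Math. Pures Appl. 137 (2020).
\bibitem{Me2} G. Menet, \emph{Thirty-three deformation classes of compact hyperk\"ahler orbifolds}, preprint (2022).
\bibitem{Na} Y. Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. reine angew. Math. 599 (2006).
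\bibitem{PR1} A. Perego, A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. 10 (2023).
\bibitem{PR2} A. Perego, A. Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. 440 (2024).
\bibitem{To} Y. Toda, \emph{Deformations and Fourier--Mukai transforms}, J. Differential Geom. 81 (2009).
\bibitem{Vo} C. Voisin, \emph{On the Lefschetz standard conjecture for Lagrangian covered hyper-K\"ahler varieties}, arXiv:2007.11872.
\bibitem{WW} X. Wen, Y. Wen, \emph{On the Hodge conjecture for hyper-K\"ahler varieties of generalized Kummer type: the remaining cases}, arXiv:2612.01140.
\bibitem{Ye} A. Yekutieli, \emph{Twisted deformation quantization of algebraic varieties}, Adv. Math. 268 (2015).
\bibitem{Yo} K. Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. 45 (2006).
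\end{thebibliography}

\end{document}
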